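\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Cov}{Cov}

\title[Riemann sums of fractional integrals: a short proof]{A short proof of the limit theorems for Riemann sums of integrals driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garino, Nourdin and Vallois determined, at first and second order, the error made when an integral against a fractional Brownian motion of index $H\geq\frac12$ is replaced by its Riemann sum. We give a short, self-contained proof of their two theorems. It uses no Malliavin calculus, no fractional calculus and no fourth moment theorem. For all $H\in[\frac12,\frac34]$, the Gaussian limit and its independence from the driving process come from one fact: on a path with a square integrable derivative, the error is $O(1/n)$. We also show that one $L^2$ assertion of the original statement needs an integrability condition at time zero.
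\end{abstract}

\maketitle

\section{Introduction}

Stochastic integrals are usually computed through their Riemann sums, which raises the question of the law of the error. For a standard Brownian motion, Rootz\'en \cite{Ro} proved that the normalized error converges stably to an integral against an independent Brownian motion. For a fractional Brownian motion $B$ of Hurst index $H$, Neuenkirch, Tindel and Unterberger \cite{NTU} treated $\int B^1dB^2$ and found that the limit stops being Gaussian when $H>\frac34$. Hu, Liu and Nualart \cite{HLN} obtained functional results for Euler schemes. Garino, Nourdin and Vallois \cite{GNV} then covered a large class of integrands, for every $H\geq\frac12$.

For $H>\frac12$, the proof in \cite{GNV} reduces the problem to limit theorems for weighted sums of Skorohod integrals, which it takes from \cite{CNP,HLN}. There, the unweighted central limit theorem comes from Malliavin calculus and the fourth moment theorem \cite{NP}, and the weights are inserted by fractional calculus. The case $H=\frac12$ has its own fourth moment argument. Liu and Tindel \cite{LT1,LT2} showed how to insert weights by a discrete sewing lemma instead, the unweighted limit theorem being an input of that method. The more recent work \cite{AN}, on $\frac13<H\leq\frac12$, again derives this input from the fourth moment theorem.

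We prove the two main theorems of \cite{GNV}, including the unweighted case, from the textbook facts listed in Section \ref{prelim}. There are two steps.

\begin{itemize}
\item \textit{\underline{Step 1}: the integrand $B$ itself}. The error is then a quadratic form in $B$, and its eigenvalues are values of this form at unit Cameron--Martin paths $\psi$. Since $H\geq\frac12$, such paths have a square integrable derivative, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{key}
\Big|\int_0^t\big(\psi_s-\psi_{\lfloor ns\rfloor/n}\big)\otimes d\psi_s\Big|\leq\frac1n\int_0^t|\dot\psi_s|^2ds.
\end{equation}
The factor that normalizes the error is $o(n)$ exactly when $H\leq\frac34$. In this range the eigenvalues therefore tend to zero uniformly, so the limit is Gaussian and independent of $B$.
\item \textit{\underline{Step 2}: general integrands}. We keep the error of Step 1 as a continuous process, which is bounded in H\"older norm. Up to negligible terms, the general error is an integral against this process. Young's inequality (Doob's, if $H=\frac12$) lets us pass to the limit.
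\end{itemize}

Several ingredients are known. It is classical that quadratic forms with small eigenvalues are asymptotically normal (see the discussion in \cite{GTT}), and B\'egyn \cite{Be} and Viitasaari \cite{Vi} study Gaussian quadratic variations in this way, through covariance matrices. The regularity of Cameron--Martin paths is classical too. Young's inequality is considered for Step 2 in \cite[Section 3]{CNP}, where it is set aside for lack of variation bounds, and it is used in discrete form in \cite[Section 4]{LT1}. The decomposition \eqref{dec} is that of \cite{GNV}, and the Cauchy argument for $H>\frac34$ is that of \cite[Section 2.5]{HLN}. The point we have not seen elsewhere is the use of \eqref{key} in place of the fourth moment computations for iterated integrals.

\medskip

To state the results we need some notation, which follows \cite{GNV}.

{\bf (i)} $B$ is a $d$-dimensional fractional Brownian motion on $[0,T]$ of index $H\in[\frac12,1)$. It generates the underlying $\sigma$-field and the filtration. We put $r_H(s,t,x,y)=\E[(B^1_t-B^1_s)(B^1_y-B^1_x)]$.

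{\bf (ii)} We write $t_n=\lfloor nt\rfloor/n$. For a path $f$, we set $f_{s,t}=f_t-f_s$ and $f^{(n)}_t=f_{t_n}$. Its uniform norm is $\|f\|_\infty$ and its $\theta$-H\"older seminorm is $\|f\|_\theta$.

{\bf (iii)} The processes $u$ and $P$ take values in $\R^m$ and $\R^{m\times d}$. The matrix $\int u\otimes dB=(\int u^idB^j)_{i,j}$ is assumed to exist in It\^o's sense if $H=\frac12$, and in Young's sense if $H>\frac12$. The latter means that, almost surely, $u$ has finite $\rho$-variation for some $\rho<1/(1-H)$. The error is
\[
M^n_t=n^{2H-1}\int_0^t(u_s-u_{s_n})\otimes dB_s .
\]

{\bf (iv)} The rates are $\nu_n=1/\kappa_H(1/n)$ and $a_n=n^{2H-1}\nu_n$, where
\[
\kappa_H(v)=\begin{cases}\sqrt v&\text{if }\frac12\leq H<\frac34,\\ \sqrt{v\ln(1/v)}&\text{if }H=\frac34,\\ v^{2-2H}&\text{if }H>\frac34.\end{cases}
\]
For $n\geq3$ we have $\nu_n\leq\sqrt n$ and $a_n\leq n$. Moreover $a_n=o(n)$ if $H\leq\frac34$, and $a_n=n$ otherwise.

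{\bf (v)} Let $\chi=\frac12$ if $H>\frac12$ and $\chi=0$ if $H=\frac12$. With $I$ the identity matrix, set
\[
Y^n_t=\nu_n\Big(M^n_t-\chi\int_0^tP_sds\Big),\qquad X^n_t=a_n\int_0^tB_{s_n,s}\otimes dB_s-\chi\nu_nt\,I .
\]
Thus $X^n$ is the process $Y^n$ of the pair $(u,P)=(B,I)$.

\begin{definition}[Pseudo-controlled paths, \cite{GNV}]\label{pseudo}
Set $\omega_1(v)=v^{2H-1}$, $\omega_2(v)=v^{2H-1}\kappa_H(v)$ and
\[
L_{s,t}=\int_s^t(u_{s,r}-P_sB_{s,r})\otimes dB_r .
\]
For $a\in\{1,2\}$, we write $(u,P)\in\mathbb{C}_a$ when, for all $i,j$,
\[
\E[L^{i,j}_{s,t}L^{i,j}_{x,y}]=o\big(\omega_a(t-s)\,\omega_a(y-x)\,r_H(s,t,x,y)\big)
\]
as $(t-s)+(y-x)\to0$, uniformly over $s\leq t$ and $x\leq y$ in $[0,T]$.
\end{definition}

The next two statements are Theorems 1.2 and 1.3 of \cite{GNV}.

\begin{theorem}[First order convergence]\label{main1}
Let $H>\frac12$ and $(u,P)\in\mathbb{C}_1$. Suppose that $P$ has continuous paths and that $\|P\|_\infty\in L^{2+\gamma}$ for some $\gamma>0$. Then $M^n\to\frac12\int_0^\cdot P_sds$ uniformly in probability, and in $L^2$ at each fixed time.
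\end{theorem}

\begin{theorem}[Second order convergence]\label{main2}
Let $(u,P)\in\mathbb{C}_2$, and let $W$ and $Z$ be the processes of Section \ref{WZ}.

(A) Let $H>\frac12$. Suppose that the paths of $u$ and $P$ are H\"older continuous, with respective exponents $\alpha>1-H$ and $\beta>\frac12$.
\begin{itemize}
\item If $H\leq\frac34$, then $Y^n$ converges stably in $\mathcal C([0,T];\R^{m\times d})$ to the Wiener integral $\int_0^\cdot P\,dW$.
\item If $H>\frac34$, then $Y^n$ converges uniformly in probability to the Young integral $\int_0^\cdot P\,dZ$. If $\|P\|_\beta\in L^{2+\gamma}$ for some $\gamma>0$, then for each $t$
\begin{equation}\label{L2}
Y^n_t-\int_0^tP\,dZ-P_0(X^n_t-Z_t)\longrightarrow0\quad\text{in }L^2 .
\end{equation}
If also $P_0\in L^{2+\gamma}$, then $Y^n_t\to\int_0^tP\,dZ$ in $L^2$.
\end{itemize}

(B) Let $H=\frac12$. Suppose that $u$ and $P$ are progressively measurable, that $P$ has piecewise continuous paths, and that $\|P\|_\infty\in L^{2+\gamma}$ for some $\gamma>0$. Then $Y^n=\sqrt n\,M^n$ converges stably in $\mathcal C([0,T];\R^{m\times d})$ to $\int_0^\cdot P\,dW$.
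\end{theorem}

The statement differs from \cite{GNV} only for $H>\frac34$. First, convergence in probability needs no moment assumption. Second, \cite{GNV} asserts convergence in $L^2$ with no condition on $P_0$. This is correct when $P$ is adapted (so that $P_0$ is constant), or when $|P_0|$ is counted in the H\"older norm. In general it is false, and \eqref{L2} identifies the only obstruction.

Section \ref{prelim} lists the standard facts we use and defines the limits. Section \ref{example} gives the counterexample. Section \ref{proofs} contains the proofs.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Vectors and matrices carry the Euclidean norm, and $L^p=L^p(\Omega)$ with $p<\infty$. The letter $C$ denotes deterministic constants that depend neither on $n$ nor on the time variables. The \emph{grid points} are the $l/n$, and the \emph{cells} are the intervals $[\frac ln,\frac{l+1}n]\cap[0,T]$. We set
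\[
\BB_{s,t}=\int_s^tB_{s,r}\otimes dB_r,\qquad \Delta_{s,t}=\{(x,y):s<x<y<t\}.
\]
In a covariance between entries $(k,j)$ and $(k',j')$, we abbreviate $\delta=\mathbb I_{\{k=k',\,j=j'\}}$ and $\delta^*=\mathbb I_{\{k=j',\,j=k'\}}$.

\subsection{Reminders on Gaussian quadratic forms}
Let $\mathcal G\subset L^2$ be the closed span of the $B^k_t$. Let $\mathcal Q$ be the closed span of the variables $\xi\xi'-\E[\xi\xi']$ with $\xi,\xi'\in\mathcal G$. We use three facts, see \cite[Chapters 1, 5 and 6]{Ja}.
\begin{itemize}
\item (Wick's formula) For $\xi_1,\dots,\xi_4\in\mathcal G$,
\[
\Cov(\xi_1\xi_2,\xi_3\xi_4)=\E[\xi_1\xi_3]\E[\xi_2\xi_4]+\E[\xi_1\xi_4]\E[\xi_2\xi_3].
\]
\item (Diagonalization) Each $F\in\mathcal Q$ equals $\sum_l\lambda_l(\xi_l^2-1)$ for some orthonormal basis $(\xi_l)$ of $\mathcal G$. Hence $\E[F^2]=2\sum_l\lambda_l^2$ and $\E[F\xi_l^2]=2\lambda_l$.
\item (Equivalence of moments) On $\R\oplus\mathcal Q$, we have $\|F\|_{L^p}\leq C_p\|F\|_{L^2}$.
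\end{itemize}

\subsection{Young integration and Kolmogorov's criterion}
Let $V_\rho(f;[s,t])$ be the supremum of $(\sum_i|f_{\tau_i,\tau_{i+1}}|^\rho)^{1/\rho}$ over the subdivisions of $[s,t]$. If it is finite, if $\|g\|_\theta<\infty$ and if $\theta+1/\rho>1$, then the Riemann--Stieltjes integral of $f$ against $g$ exists and \cite{Yo}
\begin{equation}\label{young}
\Big|\int_s^tf_{s,r}\,dg_r\Big|\leq C\,V_\rho(f;[s,t])\,\|g\|_\theta\,(t-s)^\theta .
\end{equation}

Kolmogorov's criterion \cite[Appendix A]{FV} reads as follows. If $\|U_{s,t}\|_{L^p}\leq K(t-s)^\eta$ for all $s\leq t$, and $0<\theta<\eta-1/p$, then $U$ has a continuous version, for which $\big\|\|U\|_\theta\big\|_{L^p}\leq CK$.

\subsection{Stable convergence}\label{stable}
For random elements of a Polish space, $U^n\to U$ stably if and only if $(B,U^n)\to(B,U)$ in law. In that case $(V,U^n)\to(V,U)$ stably for every $B$-measurable random vector $V$, see \cite{AE}.

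We also use \cite[Theorem 3.2]{Bi}, applied jointly with $B$. Suppose that $U^{n,N}\to U^{\infty,N}$ stably for each $N$, that $U^{\infty,N}\to U$ in probability, and that $\operatorname{dist}(U^n,U^{n,N})\to0$ in probability as $n,N\to\infty$. Then $U^n\to U$ stably.

\subsection{The two matrix-valued limits}\label{WZ}
For $H>\frac12$, let $c_H=H(2H-1)$ and $\phi(x)=c_H|x|^{2H-2}$, so that $r_H(s,t,x,y)=\int_s^t\int_x^y\phi(v-w)\,dw\,dv$. For bounded Borel sets $A,A'\subset\R^2$, with variables $(x,y)\in A$ and $(x',y')\in A'$, put
\[
\langle A,A'\rangle=\int_{A\times A'}\phi(x-x')\phi(y-y'),\qquad
\langle A,A'\rangle^*=\int_{A\times A'}\phi(x-y')\phi(y-x').
\]
Both are finite because $\phi$ is locally integrable. For $l\in\mathbb Z$, let $q(l)=\langle\Delta_{0,1},\Delta_{l,l+1}\rangle$ and $q^*(l)=\langle\Delta_{0,1},\Delta_{l,l+1}\rangle^*$. Each triangle has area $\frac12$, so
\begin{equation}\label{asymp}
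q(l)\sim q^*(l)\sim\tfrac14c_H^2|l|^{4H-4}\quad\text{as }|l|\to\infty .
\end{equation}
For $H=\frac12$, let $q(l)=\frac12\mathbb I_{\{l=0\}}$ and $q^*=0$.

$(a)$ If $H<\frac34$, set $\sigma=\sum_lq(l)$ and $\sigma^*=\sum_lq^*(l)$. If $H=\frac34$, set $\sigma=\sigma^*=c_H^2/2$. (In \cite{GNV} these constants are written $c_H^2q_H$ and $c_H^2r_H$.) Then $W$ is the $\R^{d\times d}$-valued Brownian motion, independent of $B$, with covariance
\[
\E[W^{k,j}_sW^{k',j'}_t]=(s\wedge t)(\delta\sigma+\delta^*\sigma^*).
\]

$(b)$ If $H>\frac34$, the matrix-valued Rosenblatt process is the continuous version of the $L^2$ limit
\[
Z_t=\lim_{n\to\infty}n\sum_{0\leq l<nt_n}\big(\BB_{\frac ln,\frac{l+1}n}-\E\BB_{\frac ln,\frac{l+1}n}\big).
\]
In \cite{GNV} the centered summands are written as Skorohod integrals, with the two indices exchanged. Proposition \ref{ros} shows that the limit exists and is symmetric, so the order of the indices is immaterial.

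\section{An example}\label{example}

We show that the term containing $P_0$ cannot be removed from \eqref{L2}. Let $H>\frac34$, $m=d=1$ and $\zeta=\exp(B_T^4)$, and take $u=\zeta B$ and $P\equiv\zeta$. Then $L\equiv0$ and $\|P\|_\beta=0$, so all the hypotheses of \cite[Theorem 1.3(A)]{GNV} hold. We have
\[
Y^n_t-\int_0^tP\,dZ=\zeta D_n,\qquad D_n=X^n_t-Z_t .
\]
Let $t$ be irrational and $h=n(t-t_n)\in(0,1)$. By Lemma \ref{cov} below, $D_n\in\R\oplus\mathcal Q$ and $\E D_n=\frac{\nu_n}{2n}(h^{2H}-h)\neq0$. Hence $\E[D_n|B_T]$ is a nonzero polynomial in $B_T$, of degree at most two. For every $n$, Jensen's inequality then gives
\[
\E[\zeta^2D_n^2]\geq\E\big[e^{2B_T^4}\,\E[D_n|B_T]^2\big]=\infty .
\]

\section{Proofs of the main theorems}\label{proofs}

\subsection{Moment estimates}

\begin{lemma}\label{cov}
The left-point Riemann sums of $\BB_{s,t}$ along the dyadic subdivisions of $[s,t]$ converge in $L^2$. The entries of $\BB_{s,t}-\chi(t-s)^{2H}I$ belong to $\mathcal Q$, and $\|\BB_{s,t}\|_{L^2}\leq C(t-s)^{2H}$. If $H>\frac12$, then
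\begin{equation}\label{covB}
\Cov(\BB^{k,j}_{s,t},\BB^{k',j'}_{s',t'})=\delta\langle\Delta_{s,t},\Delta_{s',t'}\rangle+\delta^*\langle\Delta_{s,t},\Delta_{s',t'}\rangle^* .
\end{equation}
\end{lemma}

\begin{proof}
For $H=\frac12$ this follows from It\^o's isometry. Let $H>\frac12$. To the sum $\sum_iB^k_{s,\tau_i}B^j_{\tau_i,\tau_{i+1}}$ we associate the set $A=\bigcup_i(s,\tau_i)\times[\tau_i,\tau_{i+1})$. The mean of the sum is $\mathbb I_{\{k=j\}}\int_A\phi(x-y)$. By Wick's formula, the covariance of two such sums is $\delta\langle A,A'\rangle+\delta^*\langle A,A'\rangle^*$. As the subdivision is refined, $A$ increases to $\Delta_{s,t}$. By monotone convergence the sums are Cauchy in $L^2$, and their pathwise limit $\BB^{k,j}_{s,t}$ satisfies \eqref{covB}. Finally $\int_{\Delta_{s,t}}\phi(x-y)=\frac12(t-s)^{2H}$, and the bound on the norm follows by scaling.
\end{proof}

In particular $X^n_{t_n}=a_n\sum_{l<nt_n}(\BB_{\frac ln,\frac{l+1}n}-\E\BB_{\frac ln,\frac{l+1}n})$ has its entries in $\mathcal Q$. Put $\Gamma(l)=\delta q(l)+\delta^*q^*(l)\geq0$. Scaling in \eqref{covB}, or It\^o's isometry, gives for grid points $s\leq t$ and $s'\leq t'$
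\begin{equation}\label{covX}
\E[X^{n,k,j}_{s,t}X^{n,k',j'}_{s',t'}]=\frac{\nu_n^2}{n^2}\sum_{ns\leq l<nt}\ \sum_{ns'\leq l'<nt'}\Gamma(l'-l).
\end{equation}
By \eqref{asymp} and the definition of $\nu_n$, for any fixed $b,c>0$,
\begin{equation}\label{sums}
\frac{\nu_n^2}{n}\sum_{-bn\leq l\leq cn}\Gamma(l)\quad
\begin{cases}\text{is bounded}&\text{for every }H,\\ \text{tends to }\delta\sigma+\delta^*\sigma^*&\text{if }H\leq\frac34.\end{cases}
\end{equation}

\begin{lemma}\label{mom}
For every $p\geq2$ we have $\|X^n_{s,t}\|_{L^p}\leq C(t-s)^{1/2}$, and $\|X^n_{s,t}\|_{L^p}\leq C\nu_n/n$ if $s$ and $t$ lie in the same cell. For $\theta<\frac12$, the sequence $\|X^n\|_\theta$ is bounded in every $L^p$.
\end{lemma}

\begin{proof}
By equivalence of moments, we may take $p=2$ in the two inequalities. If $s\leq t$ lie in a cell $[v,w]$, then
\[
X^n_{s,t}=a_n(\BB_{s,t}+B_{v,s}\otimes B_{s,t})-\chi\nu_n(t-s)I .
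\]
With $h=n(t-s)\leq1$, this gives
\[
\|X^n_{s,t}\|_{L^2}\leq C\frac{\nu_n}n(h^{2H}+h^H+h)\leq C\frac{\nu_n}nh^{1/2}\leq C(t-s)^{1/2}.
\]
If $s$ and $t$ are grid points, the first inequality follows from \eqref{covX} and \eqref{sums}. Any interval splits into at most three intervals of these two kinds. Kolmogorov's criterion gives the last assertion.
\end{proof}

\subsection{The unweighted error}

\begin{proposition}\label{clt}
If $\frac12\leq H\leq\frac34$, then $X^n\to W$ stably in $\mathcal C([0,T];\R^{d\times d})$.
\end{proposition}

\begin{proof}
By Lemma \ref{mom}, $(X^n)$ is tight and $X^n_t-X^n_{t_n}\to0$ in $L^2$. Let $F$ be a finite linear combination of variables $W^{k,j}_t$, and let $F_n\in\mathcal Q$ be the same combination of the $X^{n,k,j}_{t_n}$. It suffices to show that, for every $G\in\mathcal G$,
\begin{equation}\label{goal}
\E\,e^{\ii(F_n+G)}\longrightarrow e^{-\frac12\E[F^2]-\frac12\E[G^2]}.
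\end{equation}

\textit{\underline{Step 1: the variance}}. For $s\leq t$, \eqref{covX}, \eqref{sums} and bounded convergence give
\[
\E[X^{n,k,j}_{s_n}X^{n,k',j'}_{t_n}]=\int_0^{s_n}\frac{\nu_n^2}n\sum_{-nx_n\leq l<n(t_n-x_n)}\Gamma(l)\,dx\longrightarrow s(\delta\sigma+\delta^*\sigma^*).
\]
Hence $\E[F_n^2]\to\E[F^2]$.

\smallskip
\textit{\underline{Step 2: the eigenvalues}}. Every deterministic step function $f$ satisfies
\[
\E\Big[\Big(\int_0^Tf\,dB^k\Big)^2\Big]\leq C\int_0^Tf_x^2\,dx .
\]
This is clear if $H=\frac12$. Otherwise the left side is $\iint f_xf_y\phi(x-y)\,dx\,dy$, and we use $2|f_xf_y|\leq f_x^2+f_y^2$.

Let $\xi\in\mathcal G$ have variance one. By the Riesz representation theorem, there is $g:[0,T]\to\R^d$ with $\E[\xi B_{s,t}]=\int_s^tg$ and $\int_0^T|g|^2\leq C$, where $C$ does not depend on $\xi$. Wick's formula, applied to the Riemann sums of Lemma \ref{cov}, gives in the limit
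\[
\Cov(\BB^{k,j}_{s,t},\xi^2)=2\int_{\Delta_{s,t}}g^k_x\,g^j_y\,dx\,dy .
\]
The modulus of the right side is at most $(\int_s^t|g|)^2\leq(t-s)\int_s^t|g|^2$. Summing over the cells, we obtain
\begin{equation}\label{eig}
|\E[F_n\xi^2]|\leq C\,a_n/n .
\end{equation}

\smallskip
\textit{\underline{Step 3: conclusion}}. Diagonalize $F_n=\sum_l\lambda_l(\xi_l^2-1)$ and expand $G=\sum_l\mu_l\xi_l$ in the same basis. By \eqref{eig}, $\sup_l|\lambda_l|\leq Ca_n/n$, which tends to zero because $H\leq\frac34$. The $\xi_l$ are independent, so
\begin{align*}
\E\,e^{\ii(F_n+G)}&=\prod_l\frac{e^{-\ii\lambda_l}}{\sqrt{1-2\ii\lambda_l}}\exp\Big(-\frac{\mu_l^2}{2(1-2\ii\lambda_l)}\Big)\\
&=\exp\Big(-\sum_l\big(\lambda_l^2+\tfrac12\mu_l^2\big)\big(1+O(|\lambda_l|)\big)\Big).
\end{align*}
Since $\sum_l\lambda_l^2=\frac12\E[F_n^2]$ and $\sum_l\mu_l^2=\E[G^2]$, Step 1 yields \eqref{goal}.
\end{proof}

\begin{proposition}\label{ros}
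If $H>\frac34$, then $Z$ is well defined and symmetric. For $\theta<\frac12$, $\|X^n-Z\|_\theta\to0$ in every $L^p$.
\end{proposition}

\begin{proof}
Fix $t$ and let $A_n=\bigcup_{0\leq l<nt_n}\Delta_{l/n,(l+1)/n}$. By \eqref{covB},
\[
\E[X^{n,k,j}_{t_n}X^{N,k',j'}_{t_N}]=\delta\,nN\langle A_n,A_N\rangle+\delta^*\,nN\langle A_n,A_N\rangle^* .
\]
The measures $n\mathbb I_{A_n}dx\,dy$ converge weakly to the image of $\frac12\mathbb I_{[0,t]}dy$ under $y\mapsto(y,y)$. This gives the limit of both integrals over the region $|y-y'|>\varepsilon$, where the integrands are bounded and continuous once $n,N>4/\varepsilon$.

For the other region, note that the average of $\phi$ over an interval of length $h$ containing $z$ is at most $C\phi(z)$. This is clear if $|z|\geq2h$, and otherwise the average is at most $h^{-1}\int_{-3h}^{3h}\phi=C\phi(2h)\leq C\phi(z)$. We integrate first over $x\in(y-\frac1n,y)$ and $x'\in(y'-\frac1N,y')$. The region $|y-y'|\leq\varepsilon$ then contributes at most $C\int_{-\varepsilon}^\varepsilon\phi^2=C\varepsilon^{4H-3}$, uniformly in $n$ and $N$. Therefore, as $n,N\to\infty$,
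\[
\E[X^{n,k,j}_{t_n}X^{N,k',j'}_{t_N}]\longrightarrow\frac{\delta+\delta^*}4\int_{[0,t]^2}\phi(y-y')^2\,dy\,dy' .
\]
So $X^n_{t_n}$ is Cauchy in $L^2$. Its limit $Z_t$ is symmetric, because $\delta+\delta^*$ is unchanged when $k'$ and $j'$ are exchanged.

By Lemma \ref{mom} and equivalence of moments, the maps $t\mapsto X^n_t\in L^p$ are uniformly $\frac12$-H\"older and converge pointwise to $Z$. Hence $e_n=\sup_t\|X^n_t-Z_t\|_{L^p}\to0$ and, for $0<\eta<\frac12$,
\[
\|(X^n-Z)_{s,t}\|_{L^p}\leq C\min\big(e_n,(t-s)^{1/2}\big)\leq Ce_n^{1-2\eta}(t-s)^\eta .
\]
Kolmogorov's criterion, with $\eta>\theta$ and $p$ large, ends the proof.
\end{proof}

\subsection{Weights and remainder}
Set $R^n_t=\sum_{l<nt_n}L_{\frac ln,\frac{l+1}n}+L_{t_n,t}$. Adding and subtracting $P_{s_n}B_{s_n,s}$ in the integrand of $M^n$ gives
\begin{equation}\label{dec}
Y^n_t=\int_0^tP^{(n)}dX^n+\chi\nu_n\int_0^t(P^{(n)}_s-P_s)\,ds+a_nR^n_t .
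\end{equation}
The next two lemmas deal with the first and the last term.

\begin{lemma}\label{samp}
For $\beta\in(\frac12,1]$, there are $\theta<\frac12$ and $\eta>0$ such that, for all $\beta$-H\"older paths $f$ and $\theta$-H\"older paths $g$,
\[
\Big\|\int_0^\cdot(f-f_0)\,dg\Big\|_\infty+n^\eta\Big\|\int_0^\cdot(f^{(n)}-f)\,dg\Big\|_\infty\leq C\|f\|_\beta\|g\|_\theta .
\]
\end{lemma}

\begin{proof}
Choose $\frac12<1-\theta<\frac1\rho<\beta$ and put $\eta=\beta-\frac1\rho$. On $[0,T]$, both $V_{1/\beta}(f)$ and $V_{1/\beta}(f^{(n)})$ are at most $T^\beta\|f\|_\beta$. The path $e=f^{(n)}-f$ satisfies $e_0=0$ and $\|e\|_\infty\leq n^{-\beta}\|f\|_\beta$. Hence
\[
V_\rho(e)^\rho\leq(2\|e\|_\infty)^{\rho-1/\beta}\,V_{1/\beta}(e)^{1/\beta}\leq C\big(n^{-\eta}\|f\|_\beta\big)^\rho .
\]
Now apply \eqref{young} to $f$ and to $e$.
\end{proof}

\begin{lemma}\label{rem}
Let $b_n=n^{2H-1}$ under the hypotheses of Theorem \ref{main1}, and $b_n=a_n$ under those of Theorem \ref{main2}. Then $b_nR^n\to0$ uniformly in probability, and in $L^2$ at each fixed time.
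\end{lemma}

\begin{proof}
In both cases $b_n=1/\omega_a(1/n)$, and $\omega_a$ is nondecreasing near $0$. By Definition \ref{pseudo}, there are $\varepsilon_n\to0$ such that, for $n$ large,
\[
b_n^2\,|\E[L^{i,j}_{s,t}L^{i,j}_{x,y}]|\leq\varepsilon_n^2\,r_H(s,t,x,y)
\]
whenever both intervals have length at most $1/n$. Since $r_H$ is additive in each interval, summation gives
\begin{equation}\label{Rn}
b_n\|R^n_{s,t}\|_{L^2}\leq C\varepsilon_n(t-s)^H\quad\text{for every grid point $s$ and every }t\geq s .
\end{equation}
This proves the assertion at fixed times. It remains to bound the supremum.

\smallskip
\textit{\underline{Case $H>\frac12$}}. By the binary expansion of $l$, the interval $[0,l/n]$ splits into intervals $[i2^k/n,(i+1)2^k/n]$, with at most one for each $k$. For a given $k$, at most $nT2^{-k}$ such intervals lie in $[0,T]$. Bounding the square of a maximum by the sum of the squares, we deduce from \eqref{Rn} that
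\[
b_n\Big\|\max_{l\leq nT}|R^n_{l/n}|\Big\|_{L^2}\leq C\varepsilon_n\sum_{1\leq2^k\leq nT}(2^k/n)^{H-\frac12}\leq C\varepsilon_n .
\]
Between grid points we have
\[
R^n_{t_n,t}=\int_{t_n}^tu_{t_n,r}\otimes dB_r-P_{t_n}\BB_{t_n,t}.
\]
We apply \eqref{young} pathwise to both terms, using $\|B\|_{H'}<\infty$ with $H'<H$ close to $H$. For Theorem \ref{main1}, this gives $\sup_t|R^n_{t_n,t}|=O(n^{-H'})=o(n^{1-2H})$. For Theorem \ref{main2}, it gives $O(n^{-\alpha-H'}+n^{-2H'})=o(1/n)$, which suffices because $a_n\leq n$.

\smallskip
\textit{\underline{Case $H=\frac12$}}. Here $R^n=\int_0^\cdot U\otimes dB$ with $U_r=u_{r_n,r}-P_{r_n}B_{r_n,r}$. No moment of $u$ is assumed, so we first justify It\^o's isometry. If $[v,w]$ is a cell and $v\leq r<w$, then
\[
U_r\otimes B_{r,w}=L_{v,w}-L_{v,r}-L_{r,w}-P_{v,r}\BB_{r,w}.
\]
The right side is bounded in $L^2$ and $B_{r,w}$ is independent of $U_r$, so $\E|U_r|^2\leq C/(w-r)$. The isometry thus holds on $[v,r]$, and \eqref{Rn} gives $n\,\E\int_v^r|U|^2\leq C\varepsilon_n^2/n$. We let $r\uparrow w$, sum over the cells and apply Doob's inequality. This yields $n\,\E\|R^n\|_\infty^2\leq C\varepsilon_n^2$.
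\end{proof}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main1}]
Divide \eqref{dec} by $\nu_n$. The last term is handled by Lemma \ref{rem}. The uniform norm of the second tends to $0$ in $L^2$ by dominated convergence.

For the first, let $Q$ be the piecewise linear interpolation of $P$ on $N$ equal subintervals of $[0,T]$. We apply Lemma \ref{samp} with $\beta=1$ to $Q$, and the triangle inequality to $P-Q$:
\begin{align*}
\Big\|\int_0^\cdot P^{(n)}dX^n\Big\|_\infty\leq{}& C_N\|P\|_\infty\|X^n\|_\theta\\
&+\|P-Q\|_\infty\Big(\sum_{l<nT_n}\big|X^n_{\frac ln,\frac{l+1}n}\big|+2\|X^n\|_\infty\Big).
\end{align*}
By Lemma \ref{mom}, the last parenthesis is $O(\nu_n)$ in every $L^p$. Since $\nu_n\to\infty$, H\"older's inequality gives
\[
\limsup_{n\to\infty}\frac1{\nu_n}\bigg\|\Big\|\int_0^\cdot P^{(n)}dX^n\Big\|_\infty\bigg\|_{L^2}\leq C\big\|\|P-Q\|_\infty\big\|_{L^{2+\gamma}},
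\]
with $C$ independent of $N$. The right side tends to $0$ as $N\to\infty$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The second term of \eqref{dec} vanishes if $H=\frac12$, and is at most $T\|P\|_\beta\,n^{1/2-\beta}$ otherwise. The third is handled by Lemma \ref{rem}. So we may replace $Y^n$ by $\int_0^\cdot P^{(n)}dX^n$ in every assertion. In case (A), let $\theta$ and $\eta$ be given by Lemma \ref{samp}.

\smallskip
\textit{\underline{Case $H\leq\frac34$}}. For fixed $N$, the path $\int_0^\cdot P^{(N)}dX^n$ is a continuous function of $X^n$ and of finitely many values of $P$. By Proposition \ref{clt}, it converges stably to $\int_0^\cdot P^{(N)}dW$. As $N\to\infty$, we have $\int_0^T|P^{(N)}-P|^2\to0$ almost surely. Doob's inequality, applied conditionally on $B$, then shows that $\int_0^\cdot P^{(N)}dW\to\int_0^\cdot P\,dW$ uniformly in probability. By Section \ref{stable}, it remains to check that
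\[
D_{n,N}=\Big\|\int_0^\cdot(P^{(n)}-P^{(N)})\,dX^n\Big\|_\infty\longrightarrow0\quad\text{in probability as }n,N\to\infty .
\]
If $H>\frac12$, Lemma \ref{samp} gives $D_{n,N}\leq C(n^{-\eta}+N^{-\eta})\|P\|_\beta\|X^n\|_\theta$, and we conclude by Lemma \ref{mom}. If $H=\frac12$, the inequalities of Doob and H\"older give
\begin{align*}
\E[D_{n,N}^2]&\leq C\,\E\int_0^T|P_{s_n}-P_{s_N}|^2\,n|B_{s_n,s}|^2\,ds\\
&\leq C\Big(\E\int_0^T|P_{s_n}-P_{s_N}|^{2+\gamma}ds\Big)^{\frac2{2+\gamma}} .
\end{align*}
This tends to $0$ by dominated convergence, since each path of $P$ is continuous at almost every $s$.

\smallskip
\textit{\underline{Case $H>\frac34$}}. We have
\begin{multline*}
\int_0^\cdot P^{(n)}dX^n-\int_0^\cdot P\,dZ-P_0(X^n-Z)\\
=\int_0^\cdot(P^{(n)}-P)\,dX^n+\int_0^\cdot(P-P_0)\,d(X^n-Z).
\end{multline*}
By Lemma \ref{samp}, the uniform norm of the right side is at most
\[
C\|P\|_\beta\big(n^{-\eta}\|X^n\|_\theta+\|X^n-Z\|_\theta\big).
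\]
The parenthesis tends to $0$ in every $L^p$, by Lemma \ref{mom} and Proposition \ref{ros}. So the bound tends to $0$ in probability, and in $L^2$ if $\|P\|_\beta\in L^{2+\gamma}$, which proves \eqref{L2}. In the same way, $|P_0|\,\|X^n-Z\|_\infty$ tends to $0$ in probability, and in $L^2$ if $P_0\in L^{2+\gamma}$. This gives the two remaining assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S. Aida and N. Naganuma. H\"older estimates and weak convergences of certain weighted sum processes. arXiv:2408.05255, 2024.

\bibitem{AE} D. J. Aldous and G. K. Eagleson. On mixing and stability of limit theorems. \emph{Ann. Probab.}, 6:325--331, 1978.

\bibitem{Be} A. B\'egyn. Asymptotic expansion and central limit theorem for quadratic variations of Gaussian processes. \emph{Bernoulli}, 13:712--753, 2007.

\bibitem{Bi} P. Billingsley. \emph{Convergence of Probability Measures}. Second edition, Wiley, 1999.

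\bibitem{CNP} J. M. Corcuera, D. Nualart and M. Podolskij. Asymptotics of weighted random sums. arXiv:1402.1414, 2014.

\bibitem{FV} P. K. Friz and N. B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{GNV} V. Garino, I. Nourdin and P. Vallois. Asymptotic error distribution for the Riemann approximation of integrals driven by fractional Brownian motion. \emph{Electron. J. Probab.}, 27:1--43, 2022. arXiv:2005.02621.

\bibitem{GTT} L. Giraitis, M. Taniguchi and M. S. Taqqu. Asymptotic normality of quadratic forms of martingale differences. \emph{Stat. Inference Stoch. Process.}, 20:315--327, 2017.

\bibitem{HLN} Y. Hu, Y. Liu and D. Nualart. Rate of convergence and asymptotic error distribution of Euler approximation schemes for fractional diffusions. \emph{Ann. Appl. Probab.}, 26:1147--1207, 2016.

\bibitem{Ja} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

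\bibitem{LT1} Y. Liu and S. Tindel. First-order Euler scheme for SDEs driven by fractional Brownian motions: the rough case. \emph{Ann. Appl. Probab.}, 29, 2019. arXiv:1703.03625.

\bibitem{LT2} Y. Liu and S. Tindel. Discrete rough paths and limit theorems. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56, 2020. arXiv:1707.01783.

\bibitem{NTU} A. Neuenkirch, S. Tindel and J. Unterberger. Discretizing the fractional L\'evy area. \emph{Stochastic Process. Appl.}, 120:223--254, 2010.

\bibitem{NP} D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.}, 33:177--193, 2005.

\bibitem{Ro} H. Rootz\'en. Limit distributions for the error in approximations of stochastic integrals. \emph{Ann. Probab.}, 8:241--251, 1980.

\bibitem{Vi} L. Viitasaari. Sufficient and necessary conditions for limit theorems for quadratic variations of Gaussian sequences. arXiv:1502.01370, 2015.

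\bibitem{Yo} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.}, 67:251--282, 1936.

\end{thebibliography}

\end{document}
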